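# Bounded variation and the universal shock profile for entropy solutions of the Burgers–Hilbert equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every entropy solution of $u_t+uu_x=Hu$ with initial datum in $L^2(\mathbb R)$ has locally bounded variation at every positive time. Oleinik's inequality $u_x\le 1/t$ holds up to an error whose square root is locally exponentially integrable, and this integrability is optimal in our uniform estimate. We deduce that, at almost every time, every shock of every entropy solution has the profile $\frac2\pi|x|\log|x|$. This profile was previously known only for short times and piecewise regular data.

## 1. Introduction

The Burgers–Hilbert equation
$$u_t+(u^2/2)_x=Hu,\qquad u(0)=\bar u\in L^2(\mathbb R),\qquad Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{x-y}\,dy,\tag{1.1}$$
models waves of constant frequency, such as waves on vorticity fronts [1]. As in [3, 4], an *entropy solution* is a function $u\in C([0,\infty);L^2)$ with $u(0)=\bar u$ such that, in distributions,
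$$\partial_t|u-k|+\partial_x\Big(|u-k|\frac{u+k}2\Big)\le \operatorname{sgn}(u-k)\,Hu\qquad\text{for all }k\in\mathbb R .\tag{1.2}$$

### Previous results

**Existence and uniqueness.** Bressan and Nguyen [4] constructed global entropy solutions, bounded for $t>0$. They proved uniqueness for periodic solutions under the assumption of bounded variation. De Nitti [9] recently proved uniqueness without that assumption, on both the line and the torus.

**Regularity.** For Burgers' equation, Oleinik's inequality gives $u(t)\in BV_{loc}$, and the structure theory of shocks rests on this fact [8]. Ftaka and Nguyen [10] obtained Oleinik-type estimates for convolution sources with integrable kernel, which excludes $H$. The general theory of solutions with finite entropy production gives one third of a derivative [11]. To my knowledge, it was not known whether solutions of (1.1) remain in $BV_{loc}$, even for $\bar u\in C_c^\infty$.

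**Shocks.** Bressan and Zhang [5] constructed, for short times and prepared data, solutions with one shock at $y(t)$. These equal $\frac2\pi|x-y|\log|x-y|$ plus a piecewise $H^2$ function near the shock. Bressan, Galtung, Grunert and Nguyen [3] treated more general piecewise regular data and the interaction of two shocks. See also [2, 15]. These results do not describe the shocks of a general entropy solution.

### New results

The scaling $u\mapsto\mu^{-1}u(t,\mu x)$ preserves (1.1) and the size of $u_x$, and multiplies the $L^2$ norm by $\mu^{-3/2}$. So the normalization $\|\bar u\|_2\le1$ loses no generality.

**Theorem 1.** There are absolute constants $c,C>0$ with the following property. Let $u$ be an entropy solution with $\|\bar u\|_2\le 1$. Let $\Lambda\in[1,\infty]$ satisfy $\bar u'\le\Lambda$; the choice $\Lambda=\infty$ is always allowed. For $t>0$ put
$$\lambda=\min\{\Lambda,\max(1,1/t)\}.$$
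Then $u(t)\in BV_{loc}(\mathbb R)$, and:

- **(a)** $|D_xu(t)|(I)\le C\lambda$ for every unit interval $I$.
- **(b)** $D_xu(t)\le\lambda+f_t$ as measures, for a function $f_t\ge0$ with $\int_I\exp(c\sqrt{f_t})\,dx\le C\lambda$ for every unit interval $I$.
- **(c)** The positive variation of $u(t)$ on any interval of length $h\le1$ is at most $h\big(\lambda+C\log^2(2\lambda/h)\big)$.

In particular, the local variation is $O(1/t)$ for small $t$, as for Burgers' equation, and is uniformly bounded for $t\ge1$.

**Theorem 2.** Let $u$ be any entropy solution. For almost every $t>0$ and every jump point $y$ of $u(t,\cdot)$,
$$u(t,y+h)=u(t,y\pm)+\frac2\pi|h|\log|h|+O\Big(|h|\big(\log\log\tfrac1{|h|}\big)^4\Big)\qquad\text{as }h\to0\pm .\tag{1.3}$$
The implied constant may depend on $u$, $t$ and $y$.

Exceptional times cannot be avoided. When shocks of strengths $\sigma_1,\sigma_2$ merge as in [3], the coefficient on the left is $\frac2\pi\big(1+\frac{\sigma_2}{2\sigma_1+\sigma_2}\big)$. We do not claim that the error term in (1.3) is optimal. Theorem 1, however, is sharp in two respects.

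**Proposition 3.**

1. There are $c>0$, $h_j\to0$, $t_j\in(0,1)$ and data $\bar u_j\in C_c^\infty$, with $\|\bar u_j\|_2\le1$ and $\bar u_j'\le1$, such that $\partial_xu_j(t_j)\ge c\log^2(1/h_j)$ on an interval of length $h_j$. Hence neither the square root in (b) nor the $\log^2$ in (c) can be improved.
2. There is $\bar u\in H^3(\mathbb R)$ of finite total variation whose solution has infinite total variation on $\mathbb R$ for all small $t>0$.

### Method

The derivative $p=u_x$ formally satisfies $p_t+up_x=-p^2+Hp$, and $Hp$ is not integrable near a shock. We therefore follow only those characteristics that survive until the time of observation. Along such a curve, expansion is limited by its past and compression is limited by its future.

A two-sided bound of size $a$ at a point bounds the singular integral there by about $a\log a$, outside a small set (§2). This is weaker than the Riccati damping $a^2$ (§3). As a result, the positive part of $u_x$ is controlled by the squared logarithm of a maximal function of $u_x$, and the estimate closes (§4).

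The pointwise regularity norms in §2 come from Calderón and Zygmund [6], and the exponential estimate is in the spirit of Hunt [12]. Two-sided bounds along minimizers are classical in Hamilton–Jacobi theory [7]. We use De Nitti's uniqueness theorem, and give a short proof in the appendix for completeness.

Throughout, $M$ is the Hardy–Littlewood maximal operator, $I$ is a unit interval, and $kI$ is its concentric dilate. In §§2–5 the constants $c,C$ are absolute.

## 2. A pointwise bound for singular integrals

Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $0<\varepsilon<1/2$ let
$$K(x)=K_\varepsilon(x)=\frac{\chi(\varepsilon x)-\chi(x/\varepsilon)}{\pi x}.$$
This kernel is odd and belongs to $C_c^\infty$. By Calderón–Zygmund theory [17, Ch. II], $K_\varepsilon*f\to Hf$ in $L^2$ for $f\in L^2$. Uniformly in $\varepsilon$,
$$|K^{(j)}(x)|\le C|x|^{-1-j}\quad(j\le2),\qquad \|K*f\|_q\le Cq\|f\|_q\quad(2\le q<\infty).\tag{2.1}$$

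For a function $F$ of $h\in\mathbb R$, define
$$\|F\|_*=\sup_{r>0}\Big(10\,r^{-5}\int_{-r}^rF(h)^2\,dh\Big)^{1/2}.$$
This norm is monotone in $|F|$. It satisfies $\|h^2/2\|_*=1$ and $\|F(\theta\,\cdot)\|_*=\theta^2\|F\|_*$ for $\theta>0$. Put
$$\mathcal AU(x)=\|U(x+h)-U(x)-U'(x)h\|_*,$$
with $\mathcal AU(x)=\infty$ if $U'(x)$ does not exist.

**Lemma 2.1.** Let $U$ be locally absolutely continuous with $\|U'\|_2\le1$. Put $G=K*U$ and $a=1+\mathcal AU$. There is a function $\Omega\ge1$, with $\int_I\Omega\le C$ for every $I$, such that
$$\mathcal AG\le Ca\log(a\Omega)\quad\text{everywhere}.$$

**Proof.** We will show that, for $\nu\ge1$,
$$\int_{I\cap\{\mathcal AU\le\nu\}}\exp(c\,\mathcal AG/\nu)\,dx\le C.\tag{2.2}$$
Given this, set $\Omega=1+a^{-1}\exp(c\,\mathcal AG/(2a))$ where $a<\infty$, and $\Omega=1$ elsewhere. The pointwise inequality is immediate. By (2.2), the set $\{2^k\le a<2^{k+1}\}$ contributes at most $C2^{-k}$ to $\int_I(\Omega-1)$, and the lemma follows.

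By expanding the exponential, (2.2) reduces to
$$\|\mathcal AG\|_{L^q(E)}\le Cq\nu\qquad(q\ge2)\tag{2.3}$$
for every nonempty compact set $E\subset I\cap\{\mathcal AU\le\nu\}$.

*Decomposition.* For $x\in E$, let $\ell_x$ be the tangent line of $U$ at $x$. Then
$$\|U-\ell_x\|_{L^2(x-r,x+r)}\le\nu r^{5/2}.$$
Taking $r=1$ and using $|U(y)-U(x)|\le|y-x|^{1/2}$ gives $|U'(x)|\le C\nu$.

For $x<x'$ in $E$ and $r=x'-x$, the affine function $\ell_x-\ell_{x'}$ has norm at most $2\nu r^{5/2}$ in $L^2(x,x')$. Hence it is bounded by $C\nu r^2$ on $[x,x']$, and its slope is bounded by $C\nu r$.

These are the hypotheses of Whitney's $C^{1,1}$ extension theorem [17, Ch. VI]. Apply it to $U-U(x_0)$ for some $x_0\in E$, multiply by a cutoff, and add back the constant. We obtain $V$ with
$$V=U\text{ and }V'=U'\text{ on }E,\qquad |V'|+|V''|\le C\nu,\qquad \operatorname{supp}V'\subset3I.$$
The function $\beta=U-V$ vanishes on $E$. For $x\in E$ it satisfies
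$$\|\beta\|_{L^2(x-r,x+r)}\le C\nu r^{5/2},\qquad|\beta(y)|\le C\nu|y-x|^{1/2}.\tag{2.4}$$

*The part $V$.* Taylor's formula gives $\mathcal A(K*V)\le CM(K*V'')$. By (2.1), this has $L^q$ norm at most $Cq\nu$.

*The part $\beta$.* Fix $x\in E$ and $r>0$, and put
$$\mathcal I(x)=\int\frac{|\beta(y)|}{|x-y|^3}\,dy.$$
Write $\beta=\beta_1+\beta_2$, where $\beta_1=\beta\mathbf 1_{\{|y-x|\le2r\}}$. For $|h|\le r$, the first-order Taylor remainder of $K*\beta_2$ at $x$ is at most $Ch^2\mathcal I(x)$, by the bound on $K''$. By (2.1) and (2.4),
$$\|K*\beta_1\|_2\le C\nu r^{5/2},\qquad |K*\beta_1(x)|+r|K'*\beta_1(x)|\le Cr^2\mathcal I(x).$$
Therefore $\mathcal A(K*\beta)\le C(\nu+\mathcal I)$ on $E$.

By (2.4), the points $y\notin3I$ contribute at most $C\nu$ to $\mathcal I(x)$. Decompose $\mathbb R\setminus E$ into Whitney intervals $\Delta$, with centers $c_\Delta$ and $|\Delta|\le\operatorname{dist}(\Delta,E)\le4|\Delta|$. Keep those that meet $3I$; they lie in $7I$. By (2.4) and Cauchy–Schwarz, $\int_\Delta|\beta|\le C\nu|\Delta|^3$. Thus, on $E$,
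$$\mathcal I\le C\nu(1+S),\qquad S(x)=\sum_\Delta\frac{|\Delta|^3}{(|\Delta|+|x-c_\Delta|)^3}.$$
If $\phi\ge0$ and $\|\phi\|_{q'}=1$, then
$$\int S\phi\le C\sum_\Delta|\Delta|\inf_\Delta M\phi\le C\int_{7I}M\phi\le C\|M\phi\|_{q'}\le Cq.$$
So $\|S\|_q\le Cq$, which proves (2.3). ∎

## 3. A pair of Riccati inequalities

In the application, $P$ measures expansion along a characteristic, $N$ measures compression, and $W$ measures the source. The weight $e^{-Y}$ is a lower bound for the Jacobian of the backward flow.

**Lemma 3.1.** Let $0<T\le1$, $\Lambda\in[1,\infty]$ and $\lambda=\min\{\Lambda,1/T\}$. Let $P,N,W\ge0$ be bounded measurable functions on $[0,T]$, and let $\Omega\ge1$ be measurable. Put $a=1+P+N$ and $Y(t)=\int_t^Ta$. Assume that
$$P(0)\le\Lambda,\qquad W\le C_1a\log(a\Omega),\qquad\int_0^Te^{-Y}\Omega\,dt\le Z<\infty,$$
and that, for all $0\le s<t\le T$,
$$P(t)\le\min\Big\{\frac1{t-s},P(s)\Big\}+\int_s^tW,\qquad N(s)\le\min\Big\{\frac1{t-s},N(t)\Big\}+\int_s^tW.\tag{3.1}$$
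Then, with $C$ depending only on $C_1$,
$$P(T)\le\lambda+CL^2,\qquad\text{where }L=\log\big(e+\lambda+N(T)+Z\big).$$

**Proof.** We use twice the elementary inequality
$$\log z\le\log\Theta+z/\Theta\qquad(z,\Theta>0).\tag{3.2}$$

*Step 1.* We claim that $a\le CB$ on $(0,T]$, where
$$B(t)=\frac1{t+1/\Lambda}+\frac1{T-t+e^{-L}}+L+Y(t)\ \ge1.$$
The number $\Gamma=\sup a/B$ is finite, and we may assume $\Gamma\ge16$. Choose $t_*$ with $a(t_*)\ge\Gamma B(t_*)/2$. Put
$$B_*=B(t_*),\qquad m=\Gamma B_*,\qquad\tau=8/m,\qquad S=[t_*-\tau,t_*+\tau]\cap[0,T].$$
Since $\tau\le1/(2B_*)$,
$$2\tau\le t_*+1/\Lambda,\qquad2\tau\le T-t_*+e^{-L}.\tag{3.3}$$
Hence $|Y'|=a\le\Gamma\big(2B_*+|Y-Y(t_*)|\big)$ almost everywhere on $S$. Gronwall's inequality gives
$$|Y-Y(t_*)|\le2B_*(e^{8/B_*}-1)\le C\quad\text{on }S.$$
It follows that $a\le Cm$ almost everywhere on $S$, and that $\int_S\Omega\le Ce^{Y(t_*)}Z\le Ce^{B_*}$. Using (3.2) with $\Theta=m^2e^{B_*}$, we get
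$$\int_SW\le Cm\int_S\log(Cm\Omega)\le C(\log m+B_*).$$

Apply (3.1) to $P$ on the part of $S$ before $t_*$, and to $N$ on the part after $t_*$. If $t_*-\tau<0$, then (3.3) gives $P(0)\le\Lambda\le1/\tau$. If $t_*+\tau>T$, it gives $N(T)\le e^L\le1/\tau$. So in every case
$$\frac m2\le a(t_*)\le1+\frac2\tau+\int_SW\le\frac m4+C(\log m+B_*).$$
Thus $m\le CB_*$, that is, $\Gamma\le C$.

*Step 2.* Let $t_0=0$ if $\lambda=\Lambda$, and $t_0=T^2/2$ otherwise. In both cases $t_0+1/\Lambda\ge\frac12e^{-2L}$. Integrating $a\le CB$ gives
$$Y(t)\le CL+C\int_t^TY\qquad(t_0\le t\le T).$$
Therefore $Y(t_0)\le CL$. Consequently $a\le e^{CL}$ on $(t_0,T]$, and $\int_{t_0}^T\Omega\le e^{CL}$. Apply (3.2) with $\Theta=e^{C'L}$ and $C'$ large:
$$\int_{t_0}^TW\le C_1C'L\,Y(t_0)+C_1\Theta^{-1}\int_{t_0}^Ta^2\Omega\le CL^2.$$
Finally, $\min\{1/(T-t_0),P(t_0)\}\le\lambda+1$. The lemma follows from (3.1). ∎

## 4. The regularized equation

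Let $\bar u\in C_c^\infty$, with $\|\bar u\|_2\le1$ and $\bar u'\le\Lambda$. Consider
$$u_t+(u^2/2)_x=g:=K*u,\qquad u(0)=\bar u,\qquad 0\le t\le1.\tag{4.1}$$
Since $K\in C_c^\infty$, Kruzhkov's theory [16] and a contraction argument in $L^1$ give a bounded entropy solution in $C([0,1];L^1)$. The source $g$ is $C^1$ in $t$ and smooth in $x$, with bounded derivatives. The entropy inequality
$$\partial_tu^2+\partial_x(\tfrac23u^3)\le2ug\tag{4.2}$$
and the oddness of $K$ give $\|u(t)\|_2\le\|\bar u\|_2$.

Put $U(t,x)=\int_{-\infty}^xu(t)$ and $G=K*U$, so that $G_x=g$. Then $U$ is the viscosity solution of $U_t+U_x^2/2=G$. We use its classical variational description [7]. For every Lipschitz curve $\gamma$ and all $s<t$,
$$U(t,\gamma(t))-U(s,\gamma(s))\le\int_s^t\Big(\tfrac12\dot\gamma^2+G(r,\gamma)\Big)dr.\tag{4.3}$$
Every point $(T,x)$ is the endpoint of a *minimizer* $\gamma\in C^2[0,T]$, for which equality holds for all $s<t$ in $[0,T]$. Minimizers satisfy $\ddot\gamma=g(t,\gamma)$.

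**Proposition 4.1.** For $0<t\le1$, the solution of (4.1) satisfies (a), (b), (c) and $\|u(t)\|_\infty\le Ct^{-1/3}$, with constants independent of $\varepsilon$.

**Proof.** Fix $T\in(0,1]$ and let $\lambda=\min\{\Lambda,1/T\}$.

*Step 1: variations of a minimizer.* Along a minimizer ending at time $T$, set
$$R_t(h)=U(t,\gamma+h)-U(t,\gamma)-\dot\gamma h,\qquad Q_t(h)=G(t,\gamma+h)-G(t,\gamma)-g(t,\gamma)h.$$
Let $\theta$ be affine on $[s,t]$. Apply (4.3) to $\gamma+\theta h$ and subtract the equality for $\gamma$. Since $(\dot\gamma\theta)^{\cdot}=\dot\gamma\dot\theta+g\theta$, we get
$$R_t(\theta(t)h)-R_s(\theta(s)h)\le\int_s^t\Big(\tfrac12\dot\theta^2h^2+Q_r(\theta(r)h)\Big)dr.\tag{4.4}$$
We use the three choices $(\theta(s),\theta(t))=(0,1)$, $(1,0)$ and $(1,1)$. Note that $|Q_r(h)|\le\frac12\|g_x\|_\infty h^2$.

The first choice gives $R_t\le O(h^2)$ for $t>0$. The second gives $R_t\ge-O(h^2)$ for $t<T$. Hence
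$$U_x(t,\gamma(t))=\dot\gamma(t)\tag{4.5}$$
for $0<t<T$. This also holds at $t=0$, since $U(0)$ is smooth. It holds at $t=T$ whenever $U(T)$ is differentiable at $\gamma(T)$.

The third choice gives $R_T\le\frac12\Lambda_*h^2$, where $\Lambda_*=\|\bar u'\|_\infty+\|g_x\|_\infty$. Since the endpoint is arbitrary, $D_xu\le\Lambda_*$ at all times in $[0,1]$. This bound depends on $\varepsilon$ and will be used only qualitatively.

*Step 2: the backward flow.* Take $u(T,\cdot)$ left-continuous. Let $\mathcal D$ be the set, of full measure, on which it is differentiable. Define $X(t,x)$ by
$$\ddot X=g(t,X),\qquad X(T,x)=x,\qquad\dot X(T,x)=u(T,x).$$
For $x\in\mathcal D$, this curve is the minimizer ending at $(T,x)$. By (4.5) and $D_xu\le\Lambda_*$,
$$X(t,x')-X(t,x)\ge e^{-\Lambda_*}(x'-x)$$
for $x<x'$ in $\mathcal D$. By left-continuity the same holds for all $x<x'$.

For $x\in\mathcal D$, smooth dependence on terminal data shows that $J=\partial_xX(t,x)$ exists for all $t$. It is positive and solves $\ddot J=g_xJ$. Thus $p=\dot J/J$ satisfies
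$$\dot p=-p^2+g_x(t,X),\qquad p(T)=u_x(T,x),\qquad p(0)=\bar u'(X(0,x))\le\Lambda.\tag{4.6}$$

Next we bound the displacement $d=\max_t|X(t,x)-x|$. Compare the minimizer with the constant curve $x$ in (4.3). Both $U$ and $G$ are $\frac12$-Hölder in $x$ with absolute constants, so
$$d^2\le\int_0^T\dot X^2\,dt\le Cd^{1/2}.$$
Hence $d\le C$.

Let $\Omega(t,\cdot)$ be the function given by Lemma 2.1 for $U(t,\cdot)$. Its explicit formula shows that it is Borel in $(t,x)$. Define
$$Z(x)=\int_0^T\Omega(t,X(t,x))\,J(t,x)\,dt.$$
The change of variables inequality for increasing functions gives
$$\int_IZ\,dx\le\int_0^T\!\!\int_{CI}\Omega\,dx\,dt\le C.\tag{4.7}$$

*Step 3: the bound along one characteristic.* Fix $x\in\mathcal D$ with $Z(x)<\infty$. Along $\gamma=X(\cdot,x)$ define
$$P(t)=\max\{\|(R_t)_+\|_*,\,p(t)\},\qquad N(t)=\|(R_t)_-\|_*,\qquad W(t)=\|Q_t\|_*.$$
We check the hypotheses of Lemma 3.1.

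The three cases of (4.4) and Minkowski's inequality give (3.1) for $\|(R_t)_+\|_*$ and for $N$. Since $|g_x(t,\gamma)|\le W(t)$, equation (4.6) shows that $\tilde p(t)=p(t)-\int_s^tW$ satisfies $\dot{\tilde p}\le-(\tilde p_+)^2$. Therefore $\tilde p(t)\le\min\{1/(t-s),p(s)\}$, and (3.1) holds for $P$.

We have $P(0)\le\min\{\Lambda,\|\bar u'\|_\infty\}$, $W\le\|g_x\|_\infty$ and $N(T)\le\mathcal AU(T,x)<\infty$. So all three functions are bounded, by (3.1).

By (4.5), $\mathcal AU(t,\gamma(t))\le P+N$. Lemma 2.1 therefore gives $W\le Ca\log(a\,\Omega(t,\gamma))$ with $a=1+P+N$. Finally, $J=\exp(-\int_t^Tp)\ge e^{-Y}$.

Lemma 3.1 now yields, for almost every $x$,
$$u_x(T,x)\le\lambda+C\log^2F(x),\qquad F=e+\lambda+\mathcal AU(T,\cdot)+Z.\tag{4.8}$$

*Step 4: closing the estimate.* Let $\mathcal V=\sup_I|D_xu(T)|(I)$. This is finite, because $u$ is bounded and $D_xu\le\Lambda_*$. Also $\|u(T)\|_\infty\le1+\mathcal V$.

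Let $\mu$ be the restriction of $|D_xu(T)|$ to $3I$, and let $x\in I\cap\mathcal D$. The Taylor remainder of $U(T)$ at $x$ is at most $2h^2M\mu(x)$ for $|h|\le1$, and at most $2(1+\mathcal V)h^2$ for $|h|\ge1$. The weak $(1,1)$ inequality gives $\int_I(M\mu)^{1/2}\le C\mathcal V^{1/2}$. Together with (4.7), this shows that
$$\int_IF^{1/2}\le C(\lambda+\mathcal V)^{1/2}\quad\text{for every }I.\tag{4.9}$$

The positive part of $D_xu(T)$ is absolutely continuous, by Step 1. Take a cutoff $\mathbf 1_I\le\zeta\le\mathbf 1_{3I}$. Using (4.8), (4.9) and $\log^2F\le CF^{1/2}$, we obtain
$$|D_xu(T)|(I)\le2\int\zeta\,(u_x)_++\int\zeta'u\le C\lambda+C(\lambda+\mathcal V)^{1/2}.$$
Taking the supremum over $I$ gives $\mathcal V\le C\lambda$, which is (a). Then (4.8) and (4.9) give (b), with $f_T=C\log^2F$.

The function $\Psi(z)=\exp\sqrt{1+c^2z}$ is convex on $[0,\infty)$ and comparable to $\exp(c\sqrt z)$. Jensen's inequality for $\Psi$ shows that (b) implies (c).

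By (c), $u(T,x+h)-u(T,x)\le C(\lambda h+1)$ for $0<h\le1$. Compare $u(T,x)$ with its averages over the two adjacent intervals of length $h=\lambda^{-2/3}$. These averages are at most $h^{-1/2}$ in absolute value. Hence $\|u(T)\|_\infty\le C\lambda^{1/3}\le CT^{-1/3}$. ∎

## 5. Proof of Theorem 1

Choose $\bar u_n\in C_c^\infty$ converging to $\bar u$ in $L^2$, with $\|\bar u_n\|_2\le1$ and $\bar u_n'\le\Lambda$. To do so, mollify, cut off slowly, and multiply by a constant close to $1$. Let $u_n$ solve (4.1) with datum $\bar u_n$ and kernel $K_n=K_{\varepsilon_n}$, where $\varepsilon_n\to0$. We show that a subsequence converges to $u$ in $C([0,1];L^2)$.

*Tightness* (compare [4]). Let
$$e_R(t)=\sup_n\sup_{s\le t}\int_{|x|>R}u_n(s)^2\,dx.$$
For $R\ge4$, split $u_n$ at $|x|=\sqrt R$ and use (2.1). This gives
$$\|K_n*u_n(t)\|_{L^2(|x|>R)}\le Ce_{\sqrt R}(t)^{1/2}+CR^{-1/4}.$$
Test (4.2) with a cutoff that vanishes for $|x|\le R$ and equals $1$ for $|x|\ge2R$. Since $\|u_n(t)\|_3^3\le Ct^{-1/3}$,
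$$e_{2R}(t)\le e_R(0)+CR^{-1/4}+C\int_0^te_{\sqrt R}(s)\,ds.$$
The limit $e_\infty=\lim_{R\to\infty}e_R$ thus satisfies $e_\infty(t)\le C\int_0^te_\infty$. So $e_\infty=0$.

*Compactness.* The derivatives $\partial_tu_n$ are bounded in $H^{-2}$. Hence a subsequence converges weakly in $L^2$, uniformly in $t$, to a weakly continuous function $\tilde u$ with $\tilde u(0)=\bar u$.

Let $t_n\to t$. If $t>0$, then $u_n(t_n)\to\tilde u(t)$ strongly, by Proposition 4.1 and tightness. If $t=0$, strong convergence follows from $\limsup\|u_n(t_n)\|_2\le\|\bar u\|_2$. The same holds along any further subsequence. Therefore $u_n\to\tilde u$ in $C([0,1];L^2)$.

*Identification.* It follows that $K_n*u_n\to H\tilde u$ in $C([0,1];L^2)$. The entropy inequalities pass to the limit for each $k$ with $|\{\tilde u=k\}|=0$. For the countably many other $k$, take limits from above and from below in $k$, and average. Thus $\tilde u$ is an entropy solution. By uniqueness, $\tilde u=u$ on $[0,1]$.

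*The estimates.* Estimate (a) and the $L^2$ and $L^\infty$ bounds pass to the limit. For fixed $t$, the functions in (b) are bounded in $L^2_{loc}$. Any weak limit satisfies (b), by convexity of $\Psi$, and (c) follows as before.

This proves the theorem for $t\le1$. By iteration, $\|u(t)\|_2\le1$ for all $t$. For $t>1$, apply the result to the datum $u(t-1)$ with $\Lambda=\infty$. ∎

## 6. Proof of Theorem 2

By scaling and time translation, it suffices to treat $\|\bar u\|_2\le1$ and times in $(t_*,1)$, for a fixed $t_*>0$. Constants may now depend on $t_*$. On this time interval $u$ is bounded, and $\|Hu(t)\|_q\le Cq$ for $q\ge2$.

The main task is to show that the traces of $u$ along a shock curve are almost Lipschitz in time (§§6.3–6.4). The profile then follows by integrating the equation.

### 6.1. Tracing values backward

**Lemma 6.1.** Let $t_*\le s<t\le1$, and let $p$ be one of the values $u(t,x\pm)$. There is a continuity point $x'$ of $u(s,\cdot)$ such that
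$$|u(s,x')-p|\le C(t-s)^{3/4},\qquad|x'-x+p(t-s)|\le C(t-s)^{7/4}.$$

**Proof.** First consider a regularized solution and a minimizer $\gamma$ ending at time $t$. After time $t_*$ we have $\|g\|_{L^7(\mathbb R)}\le C$, so $G$ is uniformly $\frac67$-Hölder in $x$.

On a time interval of length $\tau$, let $e^2$ be the mean square deviation of $\dot\gamma$ from its average. The curve stays within $\tau e$ of its chord. Comparing their actions gives $e^2\le C(\tau e)^{6/7}$, that is, $e\le C\tau^{3/4}$. By Campanato's criterion, $\dot\gamma$ is uniformly $\frac34$-Hölder on $[t_*,t]$.

Now compare $\gamma$ with $\gamma+\theta h$ on $[s,s+\tau]$, where $\theta$ decreases linearly from $1$ to $0$. We obtain
$$R_s(h)\ge-C\big(|h|\tau^{3/4}+h^2/\tau+\tau|h|^{6/7}\big).$$
Taking $\tau=|h|^{1/2}$ gives $R_s(h)\ge-C|h|^{4/3}$ for $|h|\le(t-s)^2$.

Let $u_n\to u$ be as in §5. Choose differentiability points $x_n\to x$ of $u_n(t)$ with $u_n(t,x_n)\to p$, and let $\gamma_n$ be the minimizers ending there. Along a subsequence, $\gamma_n(s)\to x'$ and $\dot\gamma_n(s)\to p'$. In the limit,
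$$\int_0^hu(s,x'+\xi)\,d\xi\ge p'h-C|h|^{4/3}$$
for small $h$ of either sign. Hence $u(s,x'+)\ge p'\ge u(s,x'-)$. Theorem 1 excludes upward jumps, so these three numbers coincide. The two estimates follow from the Hölder bound on $\dot\gamma_n$. ∎

### 6.2. Shock curves

Let $z=(t_z,y_z)$ be a jump point, with limits $u_z^\pm$ and strength $\sigma_z=u_z^--u_z^+>0$. Put $\epsilon=\sigma_z/100$. Call a value *high* if it is within $\epsilon$ of $u_z^-$, and *low* if it is within $\epsilon$ of $u_z^+$.

By Lemma 6.1 with $s=t_z$, and by Theorem 1(c), there is $\rho>0$ such that, for $t_z\le t\le t_z+\rho$:

- every value $u(t,x\pm)$ with $|x-y_z|\le3\rho$ is high or low;
- the positive variation of $u(t)$ on this interval is at most $\epsilon$.

In particular, no low value lies to the left of a high one.

Let $\mathcal J=(t_z,t_z+\delta)$, with $\delta$ sufficiently small in terms of $\rho$ and $\epsilon$. For $t\in\mathcal J$, Lemma 6.1 shows that the values at $y_z-\rho$ are high and those at $y_z+\rho$ are low. So a unique point $y(t)$ separates the high values from the low ones. Write $u^\pm(t)=u(t,y(t)\pm)$.

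For $s<t$ in $\mathcal J$, tracing $u^-(t)$ and $u^+(t)$ back to time $s$ gives points on opposite sides of $y(s)$. Both lie within $C(t-s)$ of $y(t)$. Thus $y$ is Lipschitz. The Rankine–Hugoniot condition gives
$$b:=\dot y=\tfrac12(u^-+u^+)\quad\text{a.e. in }\mathcal J.$$

*Countably many of these curves contain all jump points, apart from those at countably many times.* To see this, split the jump points into countably many classes with the following properties. Within a class, the strengths differ by less than a factor $2$. Moreover, for some $n$, the class has diameter less than $1/n$ and all its parameters $\rho,\delta$ exceed $1/n$.

If $z,z'$ belong to one class and $t_{z'}>t_z$, then $z'$ lies on the curve issuing from $z$, because the nearby jumps off that curve have strength at most $2\epsilon$. Choose a sequence in the class whose times tend to the infimum. The corresponding curves cover the class, except possibly at the infimum time.

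It therefore suffices to prove (1.3) at $y(t)$ for almost every $t\in\mathcal J$, for one fixed curve. From now on constants may depend on $z$.

The function $v(t,\xi)=u(t,y(t)+\xi)$ is an entropy solution of
$$v_t+(v^2/2-bv)_\xi=Hv.\tag{6.1}$$
For $0<\pm\xi<\rho$ we have $\sigma_z/3\le\mp(v-b)\le\sigma_z$, even when $v$ and $b$ are evaluated at different times. The variation of $v(t)$ on each of $(-\rho,0)$ and $(0,\rho)$ is at most $4\epsilon$.

Trace $u^+(t+\tau)$ back to time $t$. The resulting point has coordinate $\xi'\in[\sigma_z\tau/4,\sigma_z\tau]$. Lemma 6.1 and Theorem 1(c) then give
$$u^+(t+\tau)-C\tau^{3/4}\le v(t,\xi)\le u^+(t)+C\tau^{3/4}\qquad(0<\xi\le\sigma_z\tau/4).\tag{6.2}$$
The mirror inequalities hold on the left of the shock.

### 6.3. An integral estimate for the traces

**Lemma 6.2.** For $0\le\theta\in C_c^1(\mathcal J)$ and small $\tau>0$,
$$E:=\sum_\pm\int\theta(t)\,|u^\pm(t+\tau)-u^\pm(t)|\,dt\le C_\theta\,\tau\big(\log\log\tfrac1\tau\big)^2.$$

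**Proof.** *Variation near the shock.* For small $r$, let $\mu_+(t)$ and $\mu_-(t)$ be the positive and negative variations of $v(t)$ on $(0,r)$. Theorem 1(c) gives $\mu_+\le Cr\log^2(1/r)$. Moreover,
$$\Big[\tfrac12(v-b)^2\Big]_{\xi=0+}^{\xi=r-}\ge\tfrac13\sigma_z\mu_--\sigma_z\mu_+.$$
By (6.1), the integral of the left side over $\mathcal J$ is at most
$$Cr+\int_{\mathcal J}\int_0^r|Hv|\le Cr\log(1/r).$$
Here we used Hölder's inequality with $q=\log(1/r)$. Thus $\int_{\mathcal J}\mu_-\le Cr\log^2(1/r)$. The same argument applies on $(-r,0)$.

Let $\tilde v=v(\cdot+\tau,\cdot)$, $\tilde b=b(\cdot+\tau)$ and $w=\tilde v-v$. Equation (6.1) gives $|D_tv|\le C|D_\xi v|+|Hv|$. With time integrals taken over $\operatorname{supp}\theta$, we conclude that
$$\iint_{|\xi|<r}|w|\le C\tau r\log^2(1/r),\qquad\iint_{\xi\in I}|w|\le C\tau\quad\text{for every }I.\tag{6.3}$$
The second bound uses Theorem 1(a).

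*Comparison with the time translate.* In the entropy inequalities for $\tilde v$, replacing $\tilde b$ by $b$ produces the error $(\tilde b-b)\partial_\xi|\tilde v-k|$. This is bounded by $|\tilde b-b|\,|D_\xi\tilde v|$, independently of $k$. Kruzhkov's doubling of variables, carried out in the original variable $x$, therefore gives
$$\partial_t|w|+\partial_\xi\Big[|w|\Big(\frac{v+\tilde v}2-b\Big)\Big]\le|Hw|+|\tilde b-b|\,|D_\xi\tilde v|.$$
Test this with $\theta(t)(1-|\xi|/r)_+$, separately on $\xi>0$ and on $\xi<0$. The flux into the shock is at least $\sigma_zE/3$. Since $|\tilde b-b|\le\frac12\sum_\pm|w(t,0\pm)|$, the last term contributes at most $4\epsilon E$ and can be absorbed. Hence
$$E\le\frac{C_\theta}r\iint_{|\xi|<r}|w|+C_\theta\iint_{|\xi|<r}|Hw|.\tag{6.4}$$

*The Hilbert term.* Choose $r=(\log\frac1\tau)^{-4}$. Split $w=w_1+w_2$, where $w_1=w\mathbf 1_{\{|\xi|<\sqrt r\}}$. At each time,
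$$\int_{-1}^1|Hw_1|\le C\tau+C\log(1/\tau)\,\|w_1\|_1.$$
Indeed, values of $|Hw_1|$ below $\tau$ contribute at most $2\tau$, and values above $1/\tau$ contribute at most $C\tau$ by the $L^2$ bound. Each dyadic range in between contributes at most $C\|w_1\|_1$, by the weak $(1,1)$ bound. By (6.3) at scale $\sqrt r$, the time integral is $O(\tau)$.

For $|\xi|<r$ we have
$$|Hw_2|\le C\int_{|\xi'|>\sqrt r}\frac{|w(t,\xi')|}{|\xi'|}\,d\xi'.$$
Use the second bound in (6.3) for $|\xi'|\le\tau^{-2}$, and Cauchy–Schwarz beyond. This gives
$$\iint_{|\xi|<r}|Hw_2|\le Cr\tau\big(r^{-1/2}+\log\tfrac1\tau\big)\le C\tau.$$
Now (6.3) and (6.4) give $E\le C_\theta\tau\log^2(1/r)$, as claimed. ∎

### 6.4. A pointwise estimate for the traces

Put $\omega(r)=r(\log\log\frac1r)^4$. We claim that, for almost every $t_0\in\mathcal J$,
$$|u^\pm(t)-u^\pm(t_0)|\le C\omega(|t-t_0|)\quad\text{for all }t\text{ near }t_0.\tag{6.5}$$

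We treat $f=u^+$ on a compact subinterval of $\mathcal J$; the case of $u^-$ is analogous. Let
$$\tau_j=\exp(-2^j),\qquad f_j(t)=\frac1{\tau_j}\int_t^{t+\tau_j}f,\qquad\psi_j=|f_j'|+\frac{|f-f_j|}{\tau_j}.$$
Lemma 6.2 gives $\|\psi_j\|_1\le Cj^2$. By the maximal inequality and the Borel–Cantelli lemma, almost every $t_0$ satisfies
$$\psi_j(t_0)\le M\psi_j(t_0)\le j^4\quad\text{for all large }j.$$

Given a small $r$, take the least $j$ with $\tau_j\le r^2$. Then $j\le C\log\log\frac1r$, and $|f_j-f(t_0)|\le Cj^4r$ on $[t_0-2r,t_0+2r]$. On every subinterval of length $r^2$, the average of $|f-f_j|$ is at most $4j^4r$.

By (6.2), $f(t+\tau)\le f(t)+C\tau^{3/4}$. So, up to an error $Cr^{3/2}$, the value $f(t)$ lies between the averages of $f$ over $[t,t+r^2]$ and over $[t-r^2,t]$. For $|t-t_0|\le r$, both averages are within $Cj^4r$ of $f(t_0)$. This proves (6.5).

### 6.5. The profile

Fix $t_0$ satisfying (6.5). Put $u_0^\pm=u^\pm(t_0)$, $\sigma=u_0^--u_0^+$ and $b_0=\frac12(u_0^-+u_0^+)$. By (6.2), (6.5) and boundedness, for $t$ near $t_0$,
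$$|v(t,\xi)-u_0^\pm|\le C(|t-t_0|+|\xi|)^{3/4}\quad(\pm\xi>0),\qquad|b(t)-b_0|\le C|t-t_0|^{3/4}.\tag{6.6}$$
Let $h>0$ be small and $\eta=h^{4/3}$. For $0\le t-t_0\le2h/\sigma$ and $0\le\xi\le h$, define
$$m(t,\xi)=\frac1\eta\int_\xi^{\xi+\eta}v(t,\xi')\,d\xi'.$$

We first compute the corresponding average of $Hv$. Write $v=v_0+v_1$, where $v_0=u_0^-\mathbf 1_{(-1,0)}+u_0^+\mathbf 1_{(0,1)}$. Near the origin,
$$Hv_0=-\frac\sigma\pi\log|\xi|+O(1).$$
By (6.6) and the $L^2$ bound, the part of $v_1$ in $|\xi|>4h$ contributes $O(1)$ to $Hv$ on $(0,2h)$. The remaining part has $L^2$ norm $O(h^{5/4})$. It contributes $O(\eta^{-1/2}h^{5/4})=O(1)$ to the average.

Next, on $0<\xi<2h$, the flux in (6.1) equals
$$-\frac\sigma2(v-u_0^+)+O(h^{3/2})$$
plus a function of $t$, again by (6.6). Since $h^{3/2}\le\eta$, averaging (6.1) gives
$$m_t-\frac\sigma2m_\xi=-\frac\sigma\pi\log(\xi+\eta)+O(1).$$
In particular, $m$ is Lipschitz. For $h'\in\{h-\eta,h\}$, integrate along the segment from $(t_0,h')$ to $(t_1,0)$, where $t_1=t_0+2h'/\sigma$. We find
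$$m(t_0,h')=m(t_1,0)+\frac2\pi h\log h+O(h).$$
By (6.2) with $\tau=4\eta/\sigma_z$, and by (6.5), we have $m(t_1,0)=u_0^++O(\omega(h))$. Finally, Theorem 1(c) gives
$$m(t_0,h)-Ch\le v(t_0,h\pm)\le m(t_0,h-\eta)+Ch.$$
This proves (1.3) on the right of the shock.

On the left, average over $(\xi-\eta,\xi)$. The transport speed is now $+\sigma/2$, and the source is $-\frac\sigma\pi\log(|\xi|+\eta)+O(1)$. Integrating from $(t_0,-h')$ to $(t_1,0)$ gives the same term $\frac2\pi h\log h$. Theorem 2 is proved. ∎

## 7. Proof of Proposition 3

We use the standard local theory of classical solutions in $H^3$ (see [14]). These solutions persist while their $H^3$ norm stays bounded, and by uniqueness they coincide with the entropy solutions.

**Part 1.** The idea is that a focusing compression wave creates a steep expansion just beside it.

Let $d$ be small and $\kappa=d^n$, where $n$ is a large fixed integer. With $u(t,x)=v(t/\kappa,x/\kappa)$, the equation becomes
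$$v_s+vv_X=\kappa Hv.$$
Take $\bar v\in C_c^\infty$ with $\bar v'=-\phi+\psi$, where:

- $0\le\phi\le1$, $\operatorname{supp}\phi\subset[0,2]$, and $\phi=1$ on $[d,1]$;
- $0\le\psi\le\kappa$, $\operatorname{supp}\psi\subset[2,C/\kappa]$, and $\int\psi=\int\phi$;
- the $k$-th derivatives of $\phi$ and $\psi$ are $O(d^{-k})$.

Then $\bar u'\le1$ and $\|\bar u\|_2\le C$. A fixed rescaling makes the norm at most $1$.

The solution $v^0$ of Burgers' equation with datum $\bar v$ is smooth for $s\le1-d$ and is supported in $[0,C/\kappa]$. The method of characteristics gives
$$|v^0_X|\le\frac1{1-s},\qquad\|v^0\|_{W^{4,\infty}}\le d^{-C},\qquad\|v^0\|_{H^3}\le\kappa^{-1/2}d^{-C},$$
with $C$ independent of $n$.

The difference $w=v-v^0$ solves $w_s+(v^0w)_X+ww_X=\kappa Hw+\kappa Hv^0$ with $w(0)=0$. As long as $\|w\|_{H^3}\le\kappa^{1/4}$, the energy estimates give, for $0\le k\le3$,
$$\frac d{ds}\|\partial^kw\|_2\le\frac C{1-s}\|\partial^kw\|_2+d^{-C}\sum_{j<k}\|\partial^jw\|_2+\kappa^{1/2}d^{-C}.$$
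Applying Gronwall's inequality successively in $k$ yields $\|w\|_{H^3}\le\kappa^{1/2}d^{-C'}$, with $C'$ independent of $n$. For large $n$ this improves the assumed bound. So $v$ is classical up to $s=1-d$, with $\|w\|_{H^3}\le\kappa^{1/4}$.

Characteristics of $v$ starting in $[-d,-d/2]$ move by $O(\kappa^{1/4})$, so they stay in $[-2d,-d/4]$. For $X$ in this interval,
$$Hv^0_X(X)=\frac1\pi\int_0^\infty\frac{-v^0_X(Y)}{Y-X}\,dY=O(1/d).$$
We have $v^0_X=-1/(1-s)$ on an interval of length $(1-s)(1-d)$ whose left endpoint lies in $[0,d]$. The positive part of $v_X^0$ contributes only $O(\kappa\log\frac1{\kappa d})$. Hence
$$Hv^0_X(X)\ge\frac1{\pi(1-s)}\log\frac{1-s}{4d}-1.$$

Along these characteristics, $p=v_X=w_X$ satisfies
$$p(0)=0,\qquad\dot p=-p^2+\kappa\big(Hv^0_X+O(\kappa^{1/4})\big).$$
Since $|p|\le1$, Gronwall's inequality gives $|p|\le C\kappa/d$, and so $p^2\le\kappa$. For small $d$ we conclude that
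$$\frac{p(1-d)}\kappa\ge\int_d^1\frac1{\pi r}\log\frac r{4d}\,dr-C\ge\frac1{10}\log^2\frac1d.$$
Thus $u_x\ge\frac1{10}\log^2(1/d)$ at time $\kappa(1-d)$, on an interval of length $d^{n+1}/4$. Letting $d\to0$ proves Part 1.

**Part 2.** We first find $\bar u$ in the Banach space $\mathcal X=\{f\in H^3:f'\in L^1\}$ with $H\bar u'\notin L^1$. If there were none, the closed graph theorem would give $\|Hf'\|_1\le C\|f\|_{\mathcal X}$.

Let $\zeta$ be a smooth step increasing from $0$ to $1$ on $[0,1]$, and put $\phi_n=\frac1n\big(\zeta-\zeta(\cdot-n)\big)$. Then $H\phi_n'\in L^1$, and $H\phi_n'(x)\ge1/(\pi nx)$ for $1<x<n$. A sum $f$ of $n$ sufficiently separated translates of $\phi_n$ therefore has $\|f\|_{\mathcal X}\le C$ and $\|Hf'\|_1\ge c\log n$. This is a contradiction, so such a $\bar u$ exists.

Let $u$ be the classical solution with this datum. Since $e^{tH}=\cos t+\sin t\,H$,
$$u_x(t)=\cos t\;\bar u'+\sin t\;H\bar u'-\frac12\int_0^te^{(t-s)H}\partial_x^2(u^2)(s)\,ds.$$
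The function $u^2$ is bounded in $W^{3,1}$. Moreover, $\|Hf''\|_1\le C\|f\|_{W^{3,1}}$. Indeed, convolution with $\mathrm{p.v.}\,\chi(x)/x$ maps $W^{1,1}$ to $L^1$, and $(1-\chi(x))/x$ has an integrable derivative. So the integral term belongs to $L^1$, and $u_x(t)\notin L^1$ for all small $t>0$. ∎

## Appendix. Uniqueness

**Theorem** (De Nitti [9]). Two entropy solutions on $[0,T]$ with the same datum coincide.

Like the proof in [9], the following argument combines Kato's inequality with a logarithmic endpoint estimate for $H$.

**Proof.** Let $w=u-\tilde u$ be the difference of the solutions. Constants may depend on $T$ and on their $L^2$ bounds. The flux $q(a,b)=|a-b|(a+b)/2$ satisfies
$$|q(a,b)-q(a,b')|\le(|b|+|b'|)\,|b-b'|.$$
So doubling of variables applies to $L^2$ solutions, and gives $\partial_t|w|+\partial_xq(u,\tilde u)\le|Hw|$.

Let $\rho(x)=(1+|x|)^{-3/4}$. This is an $A_1$ weight, so $H$ is of weak type $(1,1)$ with respect to $\rho\,dx$ [13]. For $f$ bounded in $L^2$ and $0<s\le\frac12$,
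$$\int|Hf|\rho\le Cs+C\log(1/s)\int|f|\rho.$$
Indeed, the region $|Hf|\le s^3$ contributes at most $s\|Hf\|_2^{2/3}\|\rho\|_{3/2}$. The region $|Hf|\ge1/s$ contributes at most $s\|f\|_2^2$. Each dyadic range in between contributes at most $C\int|f|\rho$.

For $R\ge2$, apply this with $f(x)=R^{1/2}w(t,Rx)$ and $s=R^{-3/2}$. Testing the inequality for $|w|$ with $R^{-1/2}\rho(x/R)$ shows that $z(t)=R^{-1/2}\int|w|\,\rho(x/R)\,dx$ satisfies
$$z(t)\le CR^{-3/2}+C\log R\int_0^tz.$$
Hence $\int_{-R}^R|w(t)|\le CR^{-1+Ct}$. Letting $R\to\infty$ gives $w(t)=0$ for $t<1/C$, and iteration completes the proof. ∎
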